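\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\av}{av}

\title{The extended Haagerup modular data by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gannon and Morrison determining the $S$ and $T$ matrices of the centre of the extended Haagerup subfactor. The only input particular to this subfactor is the list of 22 dimensions found by Morrison and Walker. The twists come from four linear equations. The $S$ matrix then comes from two finite Fourier inversions, which exhibit its two complicated blocks as Kloosterman sums. Every step can be checked by hand.
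\end{abstract}

\maketitle

\section{Introduction}

The extended Haagerup subfactor \cite{BMPS} is unusually hard to compute with. Its even parts are two Morita equivalent unitary fusion categories, and their common centre is a modular tensor category. For the Haagerup subfactor and its relatives the centre is accessible through the tube algebra \cite{Izumi}, and the modular data has a closed form \cite{EG,GSY}. For extended Haagerup it was found indirectly.

Morrison and Walker \cite{MW} showed by a computer enumeration that the centre has 22 simple objects, and computed their restrictions to the even parts, and hence their dimensions. From this Gannon and Morrison \cite{GM} obtained $S$ and $T$. They first find the conductor by counting Galois orbits. Next they identify the representation of $\SL(2,\bbZ)$, by a case analysis in the character tables of $\SL(2,\bbF_{13})$ and $\SL(2,\bbF_5)$. Finally they write down matrices for this representation, and use computer algebra to solve a system of linear and quadratic equations for $S$ and a 22-by-22 change of basis. Theirs is the only earlier derivation we know of. The strategy of recovering modular data from the representation has been developed systematically in \cite{NRWW}.

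This paper reaches the same matrices without identifying the representation. Like Gannon and Morrison, we begin by observing that Galois conjugates of the dimensions fill in three columns of $S$. We then apply the relation $STS=T^{-1}ST^{-1}$ twice. Its 3-by-3 corner gives the sum of the twists over each family of objects of equal dimension, and these sums determine the individual twists. Its Galois conjugates evaluate
\[
n\longmapsto \sum_x S_{yx}\,\theta_x^{\,n}\,S_{x\omega}
\]
for each known column $\omega$. This is a Fourier series in $n$, and its coefficients contain the unknown entries $S_{yx}$. Inverting it gives all of $S$ except for a 3-by-3 block, which takes a few more lines.

The result is Theorem \ref{thm:main}. Its hypothesis is slightly weaker than that of \cite{GM}: we use the dimensions, but not the modular invariants coming from the induction functors. The answer also comes in closed form. For example, twelve of the simple objects are labelled by $a\in\bbF_{13}^\times$, have twists $e^{2\pi i a/13}$, and up to explicit signs their block of $S$ is
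\[
\frac1{13}\sum_{rs=ab}\chi(r/s)\,e^{2\pi i(r+s)/13},
\]
where $\chi$ is a cubic character.

The general tools are all known, and are quoted in Proposition \ref{prop:facts}. The conjugated modular relation (Lemma \ref{lem:conjugate}) goes back to Coste--Gannon \cite{CG99} and Bantay \cite{Bantay}, and its top left entry is the formula for higher Gauss sums in \cite[Theorem 4.1]{NSW}. The usefulness of twists of multiplicity one is emphasised in \cite[\S4]{GM}. Kloosterman sums are classical as matrix coefficients of finite matrix groups (see \cite{PS}), and the values of ours appear, as sums of cosines, in the principal series matrices of \cite[Appendix B]{GM}. What is new is the direct passage from the dimensions to $T$ and $S$.

We take the result of \cite{MW} as given, as \cite{GM} does, and we do not discuss the character vectors studied there. Neither appendix is needed for Theorem \ref{thm:main}. The first matches our formulas with the tables of \cite{GM}. The second shows that our argument also proves their final theorem in the purely matrix-theoretic form in which they state it.

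\section{Background}

We write $\xi_m=e^{2\pi i/m}$.

\subsection{The modular data of a centre}

Let $\cC$ be a spherical fusion category over $\bbC$, with global dimension $D$. Its centre $Z(\cC)$ is modular \cite{Mueger}. Let $\Phi$ be the set of simple objects of $Z(\cC)$, with unit $1$, dimensions $d_x$ and twists $\theta_x$. Let $T=\operatorname{diag}(\theta_x)$, and let $S$ be the usual matrix of traces of double braidings, divided by $D$. We write $e_x$ for the standard basis of $\bbC^\Phi$, and $v\cdot w=\sum_x v(x)w(x)$ for the \emph{bilinear} dot product.

\begin{prop}\label{prop:facts}\mbox{}
\begin{enumerate}[(a)]
\item \textup{(\cite{Mueger,ENO}; see \cite[\S\S1.3--1.4]{DLN})} We have $D>0$, $D^2=\sum_x d_x^2$, $\theta_1=1$ and $S_{x1}=d_x/D$. The matrix $S$ is symmetric, $S^2$ is the permutation matrix of duality, and $(ST)^3=S^2$. Equivalently to the last relation,
\begin{equation}\label{eq:STS}
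STS=T^{-1}ST^{-1}.
\end{equation}
\item \textup{(\cite[Theorem 5.1]{Etingof})} The order $N$ of $T$ is finite, and divides $D^5$ in the ring of algebraic integers.
\item \textup{(\cite[Theorem II]{DLN}, building on \cite{CG94,Bantay,NS})} The entries of $S$ lie in $\bbQ(\xi_N)$. For $n$ prime to $N$, let $\sigma_n$ be the automorphism $\xi_N\mapsto\xi_N^n$. Then there is a signed permutation matrix $G_n$ with
\[
\sigma_n(S)=G_nS,\qquad G_nTG_n^{-1}=T^{n^2}.
\]
Thus $\sigma=\sigma_n$ gives a permutation $x\mapsto x^\sigma$ of $\Phi$ such that $\theta_{x^\sigma}=\theta_x^{n^2}$ and $\sigma(S_{xy})=\pm S_{x^\sigma y}$, the sign being independent of $y$.
\end{enumerate}
\end{prop}

\subsection{Cubic periods}

The cosets of the cubes in $\bbF_{13}^\times$ are $K_k=2^kK_0$ for $k\in\bbZ/3$, namely
\[
K_0=\{\pm1,\pm5\},\qquad K_1=\{\pm2,\pm3\},\qquad K_2=\{\pm4,\pm6\}.
\]
Put $\eta_k=\sum_{a\in K_k}\xi_{13}^a$, so that $(\eta_0,\eta_1,\eta_2)\approx(0.274,\,1.377,\,-2.651)$. For $n\in K_j$, the automorphism $\xi_{13}\mapsto\xi_{13}^n$ sends $\eta_k$ to $\eta_{k+j}$. Multiplying out gives
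\begin{equation}\label{eq:periods}
\eta_0+\eta_1+\eta_2=-1,\quad \eta_1^2=2-2\eta_1-\eta_2,\quad \eta_1\eta_2=\eta_2-1,\quad \eta_2^2=3+\eta_1-\eta_2 .
\end{equation}
Let $\lambda=\xi_3$, and let $\chi$ be the cubic character taking the value $\lambda^k$ on $K_k$. Its Gauss sum $g=\sum_k\lambda^k\eta_k$ satisfies $g\bar g=13$.

\section{Two basic lemmas}

\begin{lem}\label{lem:conjugate}
If $mn\equiv1\pmod N$, then $ST^nS=T^{-m}\sigma_m(S)T^{-m}$.
\end{lem}

\begin{proof}
Put $G=G_m$. Transposing $\sigma_m(S)=GS$ gives $\sigma_m(S)=SG^{-1}$. Also $GT^nG^{-1}=T^{m^2n}=T^m$. So $\sigma_m$ sends the left side of \eqref{eq:STS} to $SG^{-1}T^mGS=ST^nS$, and the right side to $T^{-m}\sigma_m(S)T^{-m}$.
\end{proof}

Let $\cR$ be the group of roots of unity whose order has no prime factor other than 5 and 13. For an algebraic number $z$, let $\av(z)$ be the average of its Galois conjugates. This is a $\bbQ$-linear function of $z$, and a standard tool for sums of roots of unity (see e.g.\ \cite{Cassels}). On a root of unity of order $n$ it takes the value $\mu(n)/\varphi(n)$. For $z\in\cR$ other than $1$ this is one of $-\frac14$, $-\frac1{12}$, $\frac1{48}$, $0$, so
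\begin{equation}\label{eq:av}
\av(z)\le\tfrac1{48}\qquad(z\in\cR,\ z\ne1).
\end{equation}

\begin{lem}\label{lem:four}
Let $p$ be $5$ or $13$, and let $y_1,\dots,y_4$ be distinct $p$-th roots of unity. If $z_1,\dots,z_4\in\cR$ have the same sum as the $y_i$, then they are a permutation of the $y_i$.
\end{lem}

\begin{proof}
For each $i$,
\[
\sum_j\av(z_j/y_i)=\sum_j\av(y_j/y_i)=1-\frac3{p-1}>\frac4{48}.
\]
By \eqref{eq:av}, some $z_j$ equals $y_i$.
\end{proof}

\section{Dimensions}

By \cite{MW}, one even part of the extended Haagerup subfactor has six simple objects, of dimensions
\[
1,\quad 2+\eta_1,\quad 3+\eta_1-\eta_2,\quad 4+\eta_1-3\eta_2,\quad 4+\eta_1-4\eta_2,\quad 2+\eta_1-2\eta_2,
\]
and global dimension $D=5\delta$, where $\delta=34+10\eta_1-25\eta_2$. The simple objects of the centre restrict to it with the multiplicities shown in Table \ref{table}. Restriction preserves dimensions, which gives the column $d_x$. We write $\omega_0$ for the unit, $\Omega=\{\omega_0,\omega_1,\omega_2\}$ and $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$, so that $\Phi=\Omega\cup\Lambda\cup\Gamma$.

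\begin{table}[ht]
\[
\begin{array}{c|c|l|l|ll}
 &\text{number}&\text{restriction}&d_x&S_{x1}=d_x/D\\ \hline
\omega_0&1&(1,0,0,0,0,0)&1&(7-5\eta_1)/65&\approx0.0018\\
\omega_1&1&(1,1,2,4,5,3)&51+15\eta_1-40\eta_2&(7-5\eta_2)/65&\approx0.3116\\
\omega_2&1&(1,1,1,1,1,1)&16+5\eta_1-10\eta_2&(7-5\eta_0)/65&\approx0.0866\\ \hline
\Lambda&1&(1,2,1,2,4,1)&34+10\eta_1-25\eta_2&1/5\\
 &1&(1,1,1,4,2,2)&34+10\eta_1-25\eta_2&1/5\\
 &1&(1,0,3,2,3,2)&34+10\eta_1-25\eta_2&1/5\\
 &4&(0,1,2,3,3,1)&34+10\eta_1-25\eta_2&1/5\\ \hline
\Gamma_0&4&(0,1,1,1,1,1)&15+5\eta_1-10\eta_2&(\eta_1-\eta_0)/13&\approx0.0849\\
\Gamma_1&4&(0,0,1,3,4,2)&35+10\eta_1-30\eta_2&(\eta_0-\eta_2)/13&\approx0.2250\\
\Gamma_2&4&(0,1,2,4,5,3)&50+15\eta_1-40\eta_2&(\eta_1-\eta_2)/13&\approx0.3099
\end{array}
\]
\caption{The 22 simple objects of the centre.}\label{table}
\end{table}

To check the last column, note that \eqref{eq:periods} gives
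\[
\delta\eta_0=6+\eta_1-9\eta_2,\qquad \delta\eta_1=45+14\eta_1-35\eta_2,\qquad \delta\eta_2=-85-25\eta_1+69\eta_2,
\]
whence $\delta(7-5\eta_{i+1})=13\,d_{\omega_i}$. The dimensions in $\Gamma_0,\Gamma_1,\Gamma_2$ are $d_{\omega_2}-d_{\omega_0}$, $d_{\omega_1}-d_{\omega_2}$, $d_{\omega_1}-d_{\omega_0}$.

From now on $\cC$ is any spherical fusion category whose centre has 22 simple objects with these dimensions. We make no further use of the restrictions.

\section{Galois action and the first three columns}

Put $\varepsilon_0=\varepsilon_1=1$ and $\varepsilon_2=-1$. The description of the three columns below is in \cite[\S6]{GM}; we include a proof.

\begin{prop}\label{prop:columns}
All twists lie in $\cR$, and $13$ divides $N$. Each permutation $x\mapsto x^\sigma$ preserves $\Lambda$. For $i\in\bbZ/3$ we have $\theta_{\omega_i}=1$, and
\begin{equation}\label{eq:columns}
S_{x\omega_i}=\begin{cases}
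(7-5\eta_{i+j+1})/65& x=\omega_j,\\
1/5& x\in\Lambda,\\
\varepsilon_k(\eta_{i+1-k}-\eta_{i-k})/13& x\in\Gamma_k.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Since $D(7-5\eta_1)=65$, Proposition \ref{prop:facts}(b) shows that $N$ divides $65^5$. The irrational number $S_{11}$ lies in both $\bbQ(\xi_{13})$ and $\bbQ(\xi_N)$, so $13$ divides $N$.

The first column of $S$ is positive, so $S_{x^\sigma1}=|\sigma(S_{x1})|$. In particular $\Lambda$ is preserved. Now take $\sigma=\sigma_{2^i}$. Then $\sigma(S_{11})=S_{\omega_i1}$, a positive number which occurs only once in the first column. Hence $1^\sigma=\omega_i$, with sign $+$. It follows that $\theta_{\omega_i}=1$ and $S_{\omega_ix}=\sigma(S_{1x})$ for all $x$. For $i=0$, formula \eqref{eq:columns} is the last column of Table \ref{table}, and applying $\sigma$ gives the general case.
\end{proof}

Two combinations of these columns separate $\Lambda$ from $\Gamma$. Define
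\[
e=\sum_i e_{\omega_i},\qquad f=\sum_i\lambda^{i+1}e_{\omega_i},\qquad E=Se,\qquad F=Sf.
\]
By \eqref{eq:columns}, the coordinates of $E$ and $F$ are
\begin{equation}\label{eq:EF}
\begin{array}{c|ccc}
 & x=\omega_j & x\in\Lambda & x\in\Gamma_k\\ \hline
E(x)&2/5&3/5&0\\
F(x)&-\lambda^{-j}g/13&0&\varepsilon_k\lambda^k(1-\lambda)g/13.
\end{array}
\end{equation}
The three columns are real, so $S\bar f=\bar F$. Vectors supported on $\Omega$ are fixed by $T$, so \eqref{eq:STS} gives
\begin{equation}\label{eq:corner}
Sv\cdot TSw=v\cdot Sw\qquad\text{for }v,w\in\{e,f,\bar f\}.
\end{equation}

\section{The group of 12}

\begin{prop}\label{prop:12}
The twists of the four objects in $\Gamma_k$ are the numbers $\xi_{13}^a$ with $a\in K_k$.
\end{prop}

\begin{proof}
Put $t_k=\sum_{x\in\Gamma_k}\theta_x$. From \eqref{eq:EF}, using $g\bar g=13$, $|1-\lambda|^2=3$ and $(1-\lambda)^2=-3\lambda$, we find
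\begin{align}
\bar F\cdot TF&=\frac3{13}\Bigl(1+\sum_k t_k\Bigr),& \bar f\cdot Sf&=0,\label{eq:pair1}\\
F\cdot TF&=-\frac{3\lambda g^2}{169}\sum_k\lambda^{-k}t_k,& f\cdot Sf&=-\frac{3\lambda g}{13}.\label{eq:pair2}
\end{align}
So \eqref{eq:corner} gives $\sum_kt_k=-1$ and $\sum_k\lambda^{-k}t_k=13/g=\bar g$. Taking $v=w=\bar f$ replaces $\lambda$ and $g$ by their complex conjugates, and gives $\sum_k\lambda^kt_k=g$. These three independent linear equations are also satisfied by the $\eta_k$. Hence $t_k=\eta_k$, and Lemma \ref{lem:four} applies with $p=13$.
\end{proof}

We write $\gamma_a$ for the object of $\Gamma$ with twist $\xi_{13}^a$, and put $\varepsilon(a)=\varepsilon_k$ for $a\in K_k$.

\section{The group of 7}

\begin{prop}\label{prop:7}
The twists of the seven objects in $\Lambda$ are $1,1,1,\xi_5,\xi_5^2,\xi_5^3,\xi_5^4$.
\end{prop}

\begin{proof}
With $v=w=e$, equation \eqref{eq:corner} reads $\frac{12}{25}+\frac9{25}\sum_{x\in\Lambda}\theta_x=\frac65$. So the seven twists sum to $2$. Applying $\av$ and \eqref{eq:av}, we see that at least two of them equal $1$. The other five then sum to zero. If $z$ is one of these five, then the remaining four, divided by $z$, sum to $-1=\xi_5+\dots+\xi_5^4$. By Lemma \ref{lem:four} with $p=5$, the five are $z,z\xi_5,\dots,z\xi_5^4$.

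The product of all seven twists is therefore $z^5$. The permutation attached to $\sigma_2$ preserves $\Lambda$ and raises twists to the fourth power, so $z^{20}=z^5$. As the order of $z$ is prime to $3$, we get $z^5=1$.
\end{proof}

We write $\alpha_1,\alpha_2,\alpha_3$ for the objects of $\Lambda$ with twist $1$, and $\beta_b$ for the one with twist $\xi_5^b$, where $b\in\bbF_5^\times$. We now know $T$, and in particular that $N=65$.

\section{End game}

\begin{thm}\label{thm:main}
Let $\cC$ be either even part of the extended Haagerup subfactor, or any other spherical fusion category whose centre has 22 simple objects with the dimensions in Table \ref{table}. With the labelling above, $T$ is given by
\[
\theta_{\omega_i}=\theta_{\alpha_i}=1,\qquad\theta_{\beta_b}=\xi_5^b,\qquad\theta_{\gamma_a}=\xi_{13}^a,
\]
and $S$ is the symmetric matrix with entries
\begin{gather*}
S_{\omega_i\omega_j}=\frac{7-5\eta_{i+j+1}}{65},\qquad
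S_{\omega_i\alpha_j}=S_{\omega_i\beta_b}=\frac15,\qquad
S_{\omega_i\gamma_a}=\varepsilon(a)\,\frac{\eta_{i+1-k}-\eta_{i-k}}{13}\quad(a\in K_k),\\
S_{\alpha_i\alpha_j}=\delta_{ij}-\frac15,\qquad S_{\alpha_i\beta_b}=-\frac15,\qquad S_{\alpha_i\gamma_a}=S_{\beta_b\gamma_a}=0,\\
S_{\beta_a\beta_b}=\frac15\sum_{\substack{r,s\in\bbF_5\\ rs=ab}}\xi_5^{\,r+s},\qquad
S_{\gamma_a\gamma_b}=\frac{\varepsilon(a)\varepsilon(b)}{13}\sum_{\substack{r,s\in\bbF_{13}\\ rs=ab}}\chi(r/s)\,\xi_{13}^{\,r+s}.
\end{gather*}
\end{thm}

\begin{proof}
Propositions \ref{prop:columns}, \ref{prop:12} and \ref{prop:7} give $T$ and the first line of entries of $S$.

Each $\omega_i$ is the only object of its dimension, so it is self-dual, and $S^2$ fixes $e$ and $f$. Now let $mn\equiv1\pmod{65}$, with $m\in K_j$ modulo $13$. By \eqref{eq:columns} we have $\sigma_m(S)e_{\omega_i}=Se_{\omega_{i+j}}$. Hence $\sigma_m(S)e=E$ and $\sigma_m(S)f=\lambda^{-j}F=\chi(n)F$. Applying both sides of Lemma \ref{lem:conjugate} to $e$ and $f$, and writing $1/n$ for $m$, we obtain
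\begin{equation}\label{eq:key}
\begin{aligned}
SE&=e,&\qquad ST^nE&=T^{-1/n}E,\\
SF&=f,& ST^nF&=\chi(n)\,T^{-1/n}F,
\end{aligned}
\qquad\text{for $n$ prime to $65$.}
\end{equation}
We read off the rest of $S$ in three steps.

\smallskip
(1) \emph{The columns $\gamma_a$.} Fix $y\notin\Omega$, and consider
\[
h(n)=(ST^nF)(y)=\sum_xS_{yx}F(x)\,\theta_x^n .
\]
Since $F$ is supported on $\Omega\cup\Gamma$, this depends only on $n$ modulo $13$, and the coefficient of $\xi_{13}^{an}$ for $a\neq0$ is $S_{y\gamma_a}F(\gamma_a)$. Every nonzero class modulo $13$ contains an integer prime to $65$, so \eqref{eq:key} gives every value of $h$. In particular $h(0)=f(y)=0$.

If $y\in\Lambda$ then $F(y)=0$, so $h$ vanishes. As $F(\gamma_a)\ne0$, we get $S_{y\gamma_a}=0$.

If $y=\gamma_b$ then $h(n)=\chi(n)\xi_{13}^{-b/n}F(\gamma_b)$ for $n\ne0$. By \eqref{eq:EF}, $F(\gamma_b)/F(\gamma_a)=\varepsilon(a)\varepsilon(b)\chi(b/a)$. So Fourier inversion gives
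\[
S_{\gamma_b\gamma_a}=\frac{\varepsilon(a)\varepsilon(b)}{13}\sum_{n\in\bbF_{13}^\times}\chi(bn/a)\,\xi_{13}^{-an-b/n}.
\]
Substitute $r=-b/n$ and $s=-an$. Then $rs=ab$, and $\chi(r/s)=\chi(bn/a)$ because $\chi(n^3)=1$. This is the stated formula.

\smallskip
(2) \emph{The columns $\beta_a$.} Fix $y\in\Lambda$, and repeat the argument with $E$, which is supported on $\Omega\cup\Lambda$. The function $(ST^nE)(y)$ depends only on $n$ modulo $5$, and the coefficient of $\xi_5^{an}$ for $a\ne0$ is $\frac35S_{y\beta_a}$. By \eqref{eq:key} its value is $0$ at $n=0$, and $\frac35\theta_y^{-1/n}$ elsewhere. Hence
\[
S_{y\beta_a}=\frac15\sum_{n\in\bbF_5^\times}\xi_5^{-an}\,\theta_y^{-1/n}.
\]
For $y=\alpha_i$ this is $-\frac15$, and for $y=\beta_b$ it is the stated sum.

\smallskip
(3) \emph{The entries $S_{\alpha_i\alpha_j}$.} Let $w=e_{\alpha_i}-e_{\alpha_j}$. We have shown that the columns $\alpha_i$ and $\alpha_j$ agree outside the rows $\alpha_1,\alpha_2,\alpha_3$. So $T$ fixes both $w$ and $Sw$. Now \eqref{eq:STS} gives $S^2w=Sw$, and therefore $Sw=w$. Thus $S_{\alpha_i\alpha_j}-\delta_{ij}$ is independent of $j$, and by symmetry it is a constant $c$. The $\alpha_1$ coordinate of $SE=e$ reads
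\[
3\cdot\tfrac15\cdot\tfrac25+\bigl(1+3c-\tfrac45\bigr)\cdot\tfrac35=0,
\]
so $c=-\frac15$.
\end{proof}

\appendix

\section{Explicit entries}

Put $c_j=2\cos(2\pi j/13)$ and $\kappa(t)=\frac1{13}\sum_{rs=t}\chi(r/s)\xi_{13}^{r+s}$ for $t\in\bbF_{13}^\times$. For $r\ne s$, the terms $(r,s)$ and $(s,r)$ together have coefficient $2$ if $r$ and $s$ lie in the same coset $K_k$, and $-1$ otherwise. Listing the factorisations of $1$ and $2$, and multiplying both factors by $l\in\bbF_{13}^\times$, gives
\[
13\,\kappa(l^2)=2-c_l+c_{2l}-c_{4l},\qquad 13\,\kappa(2l^2)=2c_{2l}-c_{3l}-c_{5l}.
\]

The order used in \cite{GM} lists the $\omega_i$, the $\alpha_i$, the $\beta_b$, and then the $\gamma_a$ for
\[
a=9,6,4,7;\quad 3,2,10,11;\quad 1,5,12,8.
\]
Their blocks $U$ and $V$ are $(S_{\omega_i\omega_j})$ and $(S_{\omega_i\gamma_a})$. Their block $W$ is $(S_{\beta_a\beta_b})$, whose entries are
\[
\tfrac1{10}(3-\sqrt5),\quad \tfrac1{10}(-2-2\sqrt5),\quad \tfrac1{10}(-2+2\sqrt5),\quad \tfrac1{10}(3+\sqrt5)
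\]
for $ab=1,2,3,4$ respectively. In each of the three groups of four values of $a$, the successive ratios are $5$. So the last block is
\[
(S_{\gamma_a\gamma_b})=\begin{pmatrix}A&B&C\\B&-C&A\\C&A&-B\end{pmatrix},
\]
where $A_{ij}=\kappa(3\cdot5^{i+j-2})$, $B_{ij}=-\kappa(5^{i+j-2})$ and $C_{ij}=-\kappa(9\cdot5^{i+j-2})$. Numerically the first rows are
\[
\begin{array}{c|rrrr}
A&0.074701&0.271401&0.352051&-0.186530\\
B&-0.159571&0.331591&-0.436921&-0.021722\\
C&0.150298&0.217159&-0.127052&-0.442158
\end{array}
\]
in agreement with \cite[\S9]{GM}.

\section{Starting from the representation}

The theorem in \cite[\S9]{GM} is phrased without reference to a category, and has the isomorphism type of the representation among its hypotheses. The following proposition contains it. Let $P$ be the 14-dimensional principal series representation of $\SL(2,\bbF_{13})$ induced from $\chi$. Let $P'$ be the sum of the Steinberg representation of $\SL(2,\bbF_5)$ and three trivial representations.

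\begin{prop}
Let $T$ be as in Theorem \ref{thm:main}, and let $S$ be a symmetric matrix satisfying \eqref{eq:columns}. Suppose that $S$ and $T$ are the images of the standard generators in a representation of $\SL(2,\bbZ/65)$ isomorphic to $P\oplus P'$. Then $S$ is the matrix in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Here $S^2=I$ and \eqref{eq:STS} holds, so steps (1)--(3) apply once we have \eqref{eq:key}. For $mn\equiv1\pmod{65}$, the operator $H=S^{-1}T^mST^nST^m$ is the image of a diagonal matrix. It therefore preserves the $T$-fixed subspace $P_0$ of $P$, and acts trivially on the $T$-fixed subspace of $P'$. We must show that $He=e$ and $Hf=\chi(n)f$.

On $P$, the operator $T$ has the eigenvalue $1$ twice and each $\xi_{13}^a\neq1$ once, so $P$ contains every $e_{\gamma_a}$. By \eqref{eq:EF}, modulo $P$ we have $Sf\equiv-(\lambda g/13)\bar f$ and $S\bar f\equiv-(\bar\lambda\bar g/13)f$. Hence $f=S^2f\equiv f/13$, so $f\in P$. Likewise $\bar f\in P$, and so $f,\bar f$ is a basis of $P_0$.

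Since $T^5=I$ on $P'$, every vector of $P'$ vanishes on $\Gamma$, as does $Se$. So the component $p\in P_0$ of $e$ has $Sp$ vanishing on $\Gamma$. But $F$ and $\bar F$ are linearly independent on $\Gamma$. Thus $p=0$, and $He=e$.

Finally, write $Hf=cf+c'\bar f$. For $v\in\{f,\bar f\}$ we have $v\cdot SHf=Sv\cdot T^nF$. If $n\in K_j$, the right side is given by \eqref{eq:pair1} and \eqref{eq:pair2} with $\eta_{k+j}$ in place of $t_k$. Taking $v=\bar f$ gives $c'=0$, and taking $v=f$ gives $c=\lambda^j=\chi(n)$.
\end{proof}

\begin{thebibliography}{NRWW22}

\bibitem[Ban03]{Bantay} P. Bantay, \emph{The kernel of the modular representation and the Galois action in RCFT}, Comm. Math. Phys. 233 (2003), 423--438.

\bibitem[BMPS12]{BMPS} S. Bigelow, S. Morrison, E. Peters and N. Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. 209 (2012), 29--82.

\bibitem[Cas69]{Cassels} J. W. S. Cassels, \emph{On a conjecture of R. M. Robinson about sums of roots of unity}, J. Reine Angew. Math. 238 (1969), 112--131.

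\bibitem[CG94]{CG94} A. Coste and T. Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994), 316--321.

\bibitem[CG99]{CG99} A. Coste and T. Gannon, \emph{Congruence subgroups and rational conformal field theory}, arXiv:math/9909080.

\bibitem[DLN15]{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015), 2121--2166. Section numbers refer to arXiv:1201.6644.

\bibitem[Eti02]{Etingof} P. Etingof, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett. 9 (2002), 651--657.

\bibitem[ENO05]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem[EG11]{EG} D. E. Evans and T. Gannon, \emph{The exoticness and realisability of twisted Haagerup--Izumi modular data}, Comm. Math. Phys. 307 (2011), 463--512.

\bibitem[GM17]{GM} T. Gannon and S. Morrison, \emph{Modular data for the extended Haagerup subfactor}, Comm. Math. Phys. 356 (2017), 981--1015. Section numbers refer to arXiv:1606.07165.

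\bibitem[GSY26]{GSY} T. Gannon, A. Schopieray and H. Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem[Izu01]{Izumi} M. Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions II. Examples}, Rev. Math. Phys. 13 (2001), 603--674.

\bibitem[MW14]{MW} S. Morrison and K. Walker, \emph{The centre of the extended Haagerup subfactor has 22 simple objects}, arXiv:1404.3955.

\bibitem[M\"ug03]{Mueger} M. M\"uger, \emph{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra 180 (2003), 159--219.

\bibitem[NRWW22]{NRWW} S.-H. Ng, E. C. Rowell, Z. Wang and X.-G. Wen, \emph{Reconstruction of modular data from $SL_2(\bbZ)$ representations}, arXiv:2203.14829.

\bibitem[NS10]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010), 1--46.

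\bibitem[NSW19]{NSW} S.-H. Ng, A. Schopieray and Y. Wang, \emph{Higher Gauss sums of modular categories}, arXiv:1812.11234.

\bibitem[PS83]{PS} I. Piatetski-Shapiro, \emph{Complex representations of $GL(2,K)$ for finite fields $K$}, Contemp. Math. 16, Amer. Math. Soc., 1983.

\end{thebibliography}

\end{document}
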